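\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\parskip\medskipamount
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Kingman's model with random mutation probabilities:\\
short proofs of the representation and comparison theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
For Kingman's model with i.i.d.\ mutation probabilities, Yuan expressed the
equilibrium through determinants, bounded the quantity that governs
condensation, and compared the equilibrium with those of two other models. His
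proofs rest on a long analysis of the determinants and their derivatives. We
obtain these theorems from three short arguments: the dynamics preserves an
order on moment sequences, Harris's inequality applies to the normalising
constant, and each generation acts as a self-adjoint operator whose norm is at
most an equilibrium mean fitness. We also prove Yuan's conjecture on the two
random models, and correct one of his assertions.
\end{abstract}

{\footnotesize\noindent\emph{Keywords and phrases.} Mutation--selection balance,
House of Cards, random environment, condensation, moments ratio order, Harris's
inequality.}

\section{Motivation}

Kingman \cite{K78} described a large haploid population by its distribution of
fitness. In each generation selection replaces this distribution by its
size-biased version, and mutation replaces a fixed fraction of the population by
samples from a fixed law. When mutation is weak, part of the population condenses
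at the largest fitness. The formation of the condensate is described in
\cite{DM13}. H\'enard \cite{H24} has given new proofs of Kingman's theorem, and
Coron and H\'enard \cite{CH24} have studied a periodic version.

Yuan \cite{YI} made the mutating fractions i.i.d., and proved convergence to a
random equilibrium together with a condensation criterion. In the sequel
\cite{YII} he gave a matrix representation of the equilibrium, a two-sided
estimate of the quantity in the criterion, and comparisons with two models in
which the mutation probability does not change in time. The proofs go through
monotonicity of ratios of determinants, signs of second derivatives, a
combinatorial expansion and an inequality for exchangeable variables, and they
need four appendices. We know of no other proof.

The purpose of this paper is to prove the main theorems of \cite{YII} without
that machinery. No result of \cite{YI} or \cite{YII} is used, except that the
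criterion of \cite{YI} is quoted in order to restate it. Determinants enter only
through one expansion along a column, taken from \cite{YII}, which identifies our
quantities with Yuan's. Theorems \ref{rep}--\ref{second} below carry the same
numbers as their counterparts in the arXiv version of \cite{YII} of January 2020,
to which all our references are made.

The tools are classical. Linearising a mutation--selection recursion is standard
\cite{K78,B00}. So is the use of self-adjointness for reversible mutation; see
Altenberg \cite{A15}, where it gives convexity of the mean fitness in the mutation
rate for finitely many types. The order we use is the moments ratio order
\cite[Chapter 5]{SS07}; a different order serves a similar purpose in \cite{YI}.
Our normalising constant is the partition function of a pinning model with
log-convex weights, a setting in which correlation inequalities are familiar
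\cite{L14}.

\section{Models}

\subsection{Two deterministic models}

Fix a mutant distribution $Q\neq\delta_0$ on $[0,1]$, and let $h>0$ be the maximum
of its support (written $S_Q$ in \cite{YII}). Let $M$ be the set of probability
measures on $[0,h]$ other than $\delta_0$, with the weak topology. For $\mu\in M$
and $s\in[0,1]$ put
\[
m_k(\mu)=\int x^k\mu(dx),\qquad
\mu^*(dx)=\frac{x\,\mu(dx)}{m_1(\mu)},\qquad
T_s\mu=(1-s)\mu^*+sQ .
\]
We abbreviate $m_k=m_k(Q)$ and $\mu(h)=\mu(\{h\})$. The map
$(s,\mu)\mapsto T_s\mu$ is continuous, and
\[
m_{k+1}/m_k\to h,\qquad m_k^{1/k}\to h,\qquad m_k(\mu)/h^k\to\mu(h)
\qquad(k\to\infty).
\]

\emph{The general model} with mutation probabilities $b_1,b_2,\ldots\in[0,1)$ is
the recursion $P_n=T_{b_n}P_{n-1}$. As in \cite{YI,YII} we compose the maps in the
reverse order, and set
\[
P_j^n=T_{b_{j+1}}\cdots T_{b_n}Q\quad(0\le j\le n),\qquad
\cG_j=\lim_{n\to\infty}T_{b_{j+1}}\cdots T_{b_n}\delta_h .
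\]
The existence of the limit is proved again in Section \ref{s:prod}.

\emph{Kingman's model} is the case $b_n\equiv s$. Its equilibrium is $\cG_0$, which
we then write $\cK_s$. Let
\[
\theta_s=m_1(\cK_s),\qquad t_s=\frac{1-s}{\theta_s},\qquad
J=\int\frac{Q(dx)}{1-x/h}\in(1,\infty].
\]

\begin{theorem}[Kingman \cite{K78}]\label{king}
Let $s\in(0,1)$. If $sJ>1$, then $t_s$ is the unique $t\in(0,1/h)$ with
$\int sQ(dx)/(1-tx)=1$. Otherwise $t_s=1/h$. In both cases
\begin{equation}\label{kform}
\cK_s(dx)=\frac{s\,Q(dx)}{1-t_sx}+K_s\,\delta_h(dx),\qquad K_s=(1-sJ)_+ .
\end{equation}
\end{theorem}
For $s=0$ we have $\cK_0=\delta_h$, so $\theta_0=h$, and we put $K_0=1$.

\subsection{Two random models}

Let $\beta,\beta_1,\beta_2,\ldots$ be i.i.d.\ with values in $[0,1)$ and mean $b$.
In \emph{the first random model} $b_n=\beta_n$. We then write $\cI_j$ for $\cG_j$,
and $\cI=\cI_0$ is the equilibrium. In \emph{the second random model}
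$b_n\equiv\beta$, and the equilibrium is $\cA=\cK_\beta$. Both are compared with
$\cK=\cK_b$. These measures are $\cI_Q,\cA_Q,\cK_Q$ in \cite{YII}. When $Q(h)=0$,
their masses at $h$ are the \emph{condensate sizes}, written $I_Q,A_Q,K_Q$ there.
A tilde marks a quantity of the general model evaluated at $b_n=\beta_n$, and a bar
marks its value at $b_n\equiv b$.

\section{Notations and results}

\subsection{Preliminary results}

The quantity to be estimated is
\[
\lambda=\E[\ln(1-\beta)]-\E[\ln m_1(\cI)]\in[-\infty,\infty).
\]
Its interest comes from the following criterion, on which none of our proofs depends.

\begin{theorem}[Yuan \cite{YI}]\label{crit}
Start the first random model from a distribution whose largest fitness is $h'$. If
$h'=h$ and $\lambda+\ln h<0$, there is no condensation on $h$. If $h'>h$, there is
no condensation on $h'$ if and only if $\lambda+\ln h'\le0$.
\end{theorem}

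We shall use Harris's inequality \cite{H60,EPW67}: \emph{if $\xi$ is a random
vector with independent coordinates, and $F,G$ are bounded measurable functions,
non-increasing in each coordinate, then
$\E[F(\xi)]\,\E[G(\xi)]\le\E[F(\xi)G(\xi)]$.}

For $\mu,\nu\in M$ write $\mu\preceq\nu$ if $m_k(\nu)/m_k(\mu)$ is non-decreasing in
$k\ge0$. This relation is transitive and passes to limits in $M$. It implies
$m_k(\mu)\le m_k(\nu)$, because the ratio starts at $1$. It also implies
$\mu^*\preceq\nu^*$, by a shift of $k$. Finally, every $\mu\in M$ satisfies
$\mu\preceq\mu^*$, by the Cauchy--Schwarz inequality, and $\mu\preceq\delta_h$.

\subsection{Notations on matrices}

Let $\gamma_j=(1-b_j)/b_j$. For $1\le j\le n$, the matrices of \cite{YII} are
\[
W_x^{j,n}=\begin{pmatrix}
x&x^2&x^3&\cdots&x^{n-j+2}\\
-\gamma_j&m_1&m_2&\cdots&m_{n-j+1}\\
&-\gamma_{j+1}&m_1&\cdots&m_{n-j}\\
&&\ddots&\ddots&\vdots\\
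0&&&-\gamma_n&m_1
\end{pmatrix},\qquad W^{j,n}=\int W_x^{j,n}\,Q(dx),
\]
with $W_x^{n+1,n}=(x)$ and $W^{n+1,n}=(m_1)$. Writing $|\cdot|$ for the determinant,
put $L_{j,n}=|W^{j+1,n}|/|W^{j,n}|$. If some $b_i$ vanish, $\gamma_jL_{j,n}$ is
defined by continuity. We write $\Gamma_j=(1-\beta_j)/\beta_j$.

\subsection{Main results}

\noindent{\bf 1). Matrix representation.}

All the monotonicity we need is contained in one lemma.

\begin{lemma}\label{order}
If $Q\preceq\mu\preceq\nu$ and $0\le s\le r\le1$, then
$Q\preceq T_r\mu\preceq T_s\nu$.
\end{lemma}

\begin{theorem}\label{rep}
In the general model, $P_j^n$ converges weakly to a limit $\cH_j$ as $n\to\infty$.
There is a measurable map $\cH:[0,1)^\infty\to M$ with
$\cH_j=\cH(b_{j+1},b_{j+2},\ldots)$, and $\cH_j=T_{b_{j+1}}\cH_{j+1}$. The limits
$\gamma_jL_j:=\lim_n\gamma_jL_{j,n}$ exist, and
\begin{equation}\label{hl}
\gamma_{j+1}L_{j+1}=\frac{1-b_{j+1}}{m_1(\cH_j)},\qquad j\ge0 .
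\end{equation}
Moreover, with $H\ge0$ the constant that makes the total mass one,
\begin{equation}\label{series}
\cH_0(dx)=H\delta_h(dx)+\sum_{l\ge0}\frac{(1-b_1)\,b_{l+1}}{1-b_{l+1}}
\Big(\prod_{i=2}^{l+1}\gamma_iL_i\Big)x^lQ(dx).
\end{equation}
\end{theorem}

The recursion becomes linear once its normalising constants are collected. For
$s\in[0,1]$ and $b_1,\ldots,b_n\in[0,1]$ define
\[
U_sg(x)=(1-s)\,xg(x)+s\int yg(y)\,Q(dy),\qquad
Z_n=Z_n(b_1,\ldots,b_n)=\prod_{j=0}^n m_1(P_j^n).
\]
A function is called \emph{multi-affine} if it is affine in each $b_i$ separately.

\begin{lemma}\label{prod}
If $\mu_n\in M$ and $\mu_{j-1}=T_{b_j}\mu_j$ for $1\le j\le n$, then for bounded
Borel $g$
\begin{equation}\label{lin}
\prod_{j=0}^n m_1(\mu_j)\cdot\int g\,d\mu_0^*
=\int x\,(U_{b_n}\cdots U_{b_1}g)(x)\,\mu_n(dx).
\end{equation}
In particular $Z_n$ and $Z_n\,m_k((P_0^n)^*)$ are multi-affine. Furthermore
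\begin{equation}\label{rate}
\lim_{n\to\infty}\frac1n\E[\ln\widetilde Z_n]=\E[\ln m_1(\widetilde\cH_0)].
\end{equation}
\end{lemma}

\begin{corollary}\label{same}
In the first random model, $\widetilde\cH_j=\cI_j$ for all $j$ almost surely. In
particular, taking $\beta$ constant, $\cH(s,s,\ldots)=\cK_s$ for every $s\in[0,1)$.
\end{corollary}

\noindent{\bf 2). Condensation criterion.}

From now on $b>0$. By (\ref{hl}) and Corollary \ref{same},
$\lambda=\E[\ln\Gamma_1\widetilde L_1]$. With this substitution Theorem \ref{crit}
is the matrix form of the criterion, \cite[Corollary 2]{YII}. For the same reason
$\gamma_1L_1$ equals $t_b=(1-b)/m_1(\cK)$ in Kingman's model and
$t_\beta=(1-\beta)/m_1(\cA)$ in the second random model. The values of $t_b$ and
$t_\beta$ are given by Theorem \ref{king}.

\begin{theorem}\label{estimate}
We have
\[
\E\Big[\ln\frac{1-\beta}{m_1(\cA)}\Big]\le\E[\ln\Gamma_1\widetilde L_1]
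\le\ln\frac{1-b}{m_1(\cK)} .
\]
\end{theorem}

The upper bound comes from the first of the next two lemmas, and the lower bound
from the second.

\begin{lemma}\label{harris}
Let $F:[0,1]^n\to\mathbb R$ be continuous and non-increasing in each variable, and
suppose that $Z_nF$ is multi-affine. If $\xi\in[0,1]^n$ has independent
coordinates, then $\E[F(\xi)]\le F(\E[\xi])$.
\end{lemma}

\begin{lemma}\label{norm}
For all $b_1,\ldots,b_n\in[0,1)$ we have $Z_n\le m_1\,\theta_{b_1}\cdots\theta_{b_n}$.
\end{lemma}

\noindent{\bf 3). Comparison between the first random model and the other models.}

\begin{theorem}\label{first}
We have $\E[m_k(\cI)]\le m_k(\cK)$ for all $k\ge1$, and $\E[\cI(h)]\le\cK(h)$.
Suppose that $\PP(\beta=b)<1$.
\begin{enumerate}
\item If $Q^*\neq\delta_h$, then $\E[m_k(\cI)]<m_k(\cK)$ for all $k\ge1$.
\item If $Q(h)=0$ and $\cI(h)>0$ almost surely, then $\E[\cI(h)]<\cK(h)$.
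\end{enumerate}
\end{theorem}

\begin{remark}
The condition $Q^*\ne\delta_h$ is implicit in \cite{YII}, where H\"older's inequality
for the $m_k$ is used in strict form. It is necessary: if $Q^*=\delta_h$, then
$\cI=(1-\beta_1)\delta_h+\beta_1Q$, whose expectation is exactly $\cK$.
\end{remark}

\begin{theorem}\label{two}
We have $\E[\ln m_1(\cI)]\le\E[\ln m_1(\cA)]$.
\end{theorem}

\begin{theorem}\label{second}
We have $\E[K_\beta]\ge K_b$, which means $\E[\cA(h)]\ge\cK(h)$ when $Q(h)=0$. More
generally, $\E[\int f\,d\cA]\ge\int f\,d\cK$ for every non-decreasing
$f:[0,h]\to\mathbb R$.
\end{theorem}

Theorems \ref{first} and \ref{second} give
\[
\E[m_k(\cI)]\le m_k(\cK)\le\E[m_k(\cA)],\qquad
\E[\cI(h)]\le\cK(h)\le\E[\cA(h)].
\]
So the second random model dominates the first in all moments and in condensate
size, as conjectured in \cite{YII}.

\begin{remark}
The first assertion of Theorem \ref{second} is that of \cite[Theorem 7]{YII}. That
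theorem also asserts that $\E[m_1(\cA)]$ and $m_1(\cK)$ satisfy no general
inequality, and this is incorrect. Indeed, multi-affinity and Lemma \ref{norm}
already give $\overline Z_n=\E[\widetilde Z_n]\le m_1(\E[\theta_\beta])^n$, hence
$\theta_b\le\E[\theta_\beta]$. In the example proposed there, the expression
$m'(t)n(t)-m(t)n'(t)$ is $-t^8/36+O(t^9)$ near $0$, rather than $5t^6+O(t^7)$, so
it has the same sign as at $t=1/2$.
\end{remark}

\section{Perspectives}

Lemma \ref{norm} holds for each sequence of mutation probabilities, and the proofs
of (\ref{rate}) and Corollary \ref{same} use only stationarity. Theorem \ref{two}
and the lower bound in Theorem \ref{estimate} therefore remain true in any
stationary environment. Independence is needed only for the upper bound in Theorem
\ref{estimate} and for Theorem \ref{first}. We do not address the question, raised
in \cite{YII}, of whether $\cH_0=\cG_0$ for every deterministic sequence.

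\section{Proofs}

\subsection{Proof of Lemma \ref{order}}

\begin{proof}
Since $Q\preceq\mu\preceq\mu^*\preceq\nu^*$, the sequences $u_k=m_k(\mu^*)/m_k$ and
$v_k=m_k(\nu^*)/m_k(\mu^*)$ are non-decreasing and at least $1$. Hence
$m_k(T_r\mu)/m_k=(1-r)u_k+r$ is non-decreasing. Next,
\[
\frac{m_k(T_s\nu)}{m_k(T_r\mu)}=\frac{(1-s)u_kv_k+s}{(1-r)u_k+r}
=1+\frac{(1-s)(v_k-1)+(r-s)(1-1/u_k)}{1-r+r/u_k}.
\]
In the last fraction the numerator is non-negative and non-decreasing in $k$, and
the denominator is positive and non-increasing.
\end{proof}

Applying the lemma repeatedly, and noting that $Q\preceq T_{b_{n+1}}Q$, we obtain
\begin{equation}\label{mono}
Q\preceq P_j^n\preceq P_j^{n+1},\qquad
P_j^n\text{ is non-increasing for $\preceq$ in each }b_i\in[0,1].
\end{equation}
In particular $m_1\le m_1(P_j^n)\le1$, and $Z_n$ is positive and non-increasing in
each $b_i$.

\subsection{Proof of Theorem \ref{rep}}

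\begin{proof}
By (\ref{mono}) every moment of $P_j^n$ is non-decreasing in $n$. The measures live
on $[0,h]$, so they converge weakly to some $\cH_j\succeq Q$. The map $\cH$ is a
pointwise limit of continuous maps, hence measurable. The recursion follows from
the continuity of $T_{b_{j+1}}$.

For (\ref{hl}), suppose first that all $b_i>0$. Expansion along the first column
gives $|W_x^{j,n}|=x(\gamma_j|W_x^{j+1,n}|+|W^{j+1,n}|)$. Assume that
$(P_j^n)^*(dx)=|W_x^{j+1,n}|\,Q(dx)/|W^{j+1,n}|$, which is true for $j=n$. Then
\[
xP_{j-1}^n(dx)=b_j\,\frac{|W_x^{j,n}|}{|W^{j+1,n}|}\,Q(dx).
\]
Normalising gives the assumption for $j-1$, and integrating gives
$m_1(P_{j-1}^n)=b_j/L_{j,n}$. Thus $\gamma_jL_{j,n}=(1-b_j)/m_1(P_{j-1}^n)$ for
$1\le j\le n$. This extends by continuity to vanishing $b_i$, and $n\to\infty$
yields (\ref{hl}).

Finally, iterating the recursion gives
\[
\cH_0(dx)=\sum_{l<n}b_{l+1}c_l\,x^lQ(dx)+c_nx^n\cH_n(dx),\qquad
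c_l=\prod_{i=1}^l\frac{1-b_i}{m_1(\cH_i)} .
\]
The mass of the last term decreases to some $H\ge0$. After normalisation this term
has mean $m_{n+1}(\cH_n)/m_n(\cH_n)\ge m_{n+1}/m_n\to h$, so the term itself
converges to $H\delta_h$. Substituting (\ref{hl}) in $c_l$ gives (\ref{series}).
\end{proof}

\subsection{Proofs of Lemma \ref{prod} and Corollary \ref{same}}\label{s:prod}

\begin{proof}[Proof of Lemma \ref{prod}]
The definitions give $m_1(\mu)\int xg\,d(T_s\mu)=\int x\,U_sg\,d\mu$. Applying this
$n$ times gives (\ref{lin}). Since $U_s$ is affine in $s$, the choice $\mu_n=Q$,
$g=x^k$ with $k\ge0$ proves multi-affinity. As $\widetilde P_j^n$ has the law of
$\widetilde P_0^{\,n-j}$, we have
$\E[\ln\widetilde Z_n]=\sum_{i=0}^n\E[\ln m_1(\widetilde P_0^{\,i})]$. The terms
tend to $\E[\ln m_1(\widetilde\cH_0)]$ by bounded convergence, and (\ref{rate})
follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{same}]
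Since $Q\preceq T_s\delta_h\preceq\delta_h$, Lemma \ref{order} shows that
$T_{b_{j+1}}\cdots T_{b_n}\delta_h$ is non-increasing in $n$ for $\preceq$ and
dominates $P_j^n$. So $\cG_j$ exists, $\cG_j=T_{b_{j+1}}\cG_{j+1}$, and
$\cH_j\preceq\cG_j$.

The function $p=x\,U_{b_n}\cdots U_{b_1}1$ is a polynomial of degree at most $n+1$
with non-negative coefficients. For $k\le n+1$ we have
$h^k\le m_k\,h^{n+1}/m_{n+1}$. Hence, by (\ref{lin}),
\[
\prod_{j=0}^nm_1(\cG_j)=\int p\,d\cG_n\le p(h)
\le\frac{h^{n+1}}{m_{n+1}}\int p\,dQ=\frac{h^{n+1}}{m_{n+1}}\,Z_n .
\]
Take $b_j=\beta_j$, apply $\frac1n\E\ln$, and use $m_n^{1/n}\to h$ and
(\ref{rate}). We get $\E[\ln m_1(\cI_0)]\le\E[\ln m_1(\widetilde\cH_0)]$. Since
$m_1(\widetilde\cH_0)\le m_1(\cI_0)$, the two means agree almost surely. By
stationarity the same holds at every index $j$.

Now use $m_k(T_s\mu)=(1-s)m_{k+1}(\mu)/m_1(\mu)+sm_k$ with $s=\beta_1<1$. If the
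$k$th moments of $\cI_j$ and $\widetilde\cH_j$ agree almost surely at $j=0$, then
their $(k+1)$th moments agree almost surely at $j=1$, and so at every $j$ by
stationarity. By induction all moments agree.
\end{proof}

\subsection{Proofs of Lemmas \ref{harris} and \ref{norm}}

\begin{proof}[Proof of Lemma \ref{harris}]
A multi-affine function $G$ of independent variables satisfies
$\E[G(\xi)]=G(\E[\xi])$. Both $Z_n$ and $F$ are non-increasing, so Harris's
inequality gives
\[
Z_n(\E[\xi])\,\E[F(\xi)]=\E[Z_n(\xi)]\,\E[F(\xi)]\le\E[(Z_nF)(\xi)]
=Z_n(\E[\xi])\,F(\E[\xi]).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{norm}]
Work in the Hilbert space with inner product $\langle f,g\rangle=\int fg\,xQ(dx)$.
There
\[
\langle f,U_sg\rangle=(1-s)\langle f,xg\rangle+s\langle f,1\rangle\langle g,1\rangle,
\]
so $U_s$ is bounded, self-adjoint and non-negative. We claim that
$\|U_s\|\le\theta_s$. For $s=0$ this is clear, as $\theta_0=h$. For $s\in(0,1)$, the
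equation $T_s\cK_s=\cK_s$ reads $(1-t_sx)\cK_s(dx)=sQ(dx)$. For bounded Borel $g$,
the Cauchy--Schwarz inequality for the measure $x\cK_s(dx)$, of mass $\theta_s$,
gives
\begin{align*}
s^2\langle g,1\rangle^2=\Big(\int g\,(1-t_sx)\,x\cK_s(dx)\Big)^2
&\le\theta_s\int g^2(1-t_sx)^2\,x\cK_s(dx)\\
&=s\,\theta_s\,\langle g,(1-t_sx)g\rangle .
\end{align*}
Since $\theta_st_s=1-s$, this says $\langle g,U_sg\rangle\le\theta_s\langle g,g\rangle$,
which proves the claim. By (\ref{lin}),
\[
Z_n=\langle1,U_{b_n}\cdots U_{b_1}1\rangle
\le\langle1,1\rangle\prod_{j=1}^n\|U_{b_j}\|\le m_1\prod_{j=1}^n\theta_{b_j}.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems \ref{estimate} and \ref{two}}

\begin{proof}
By (\ref{rate}) and Corollary \ref{same},
$\frac1n\E[\ln\widetilde Z_n]\to\E[\ln m_1(\cI)]$ and
$\frac1n\ln\overline Z_n\to\ln m_1(\cK)$.

Lemma \ref{norm} gives $\E[\ln\widetilde Z_n]\le\ln m_1+n\,\E[\ln\theta_\beta]$.
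Since $\theta_\beta=m_1(\cA)$, Theorem \ref{two} follows. Subtracting both of its
sides from $\E[\ln(1-\beta)]$ gives the lower bound in Theorem \ref{estimate}.

For the upper bound let $F=\prod_{i=1}^n(1-b_i)/Z_n$, so that $Z_nF$ is
multi-affine. As a function of $b_i$ we have $Z_n=(1-b_i)Z'+b_iZ''$, where
$Z',Z''>0$ are the values at $b_i=0$ and $b_i=1$. Hence $F$ is non-increasing in
$b_i$. By Jensen's inequality and Lemma \ref{harris},
\[
n\,\E[\ln(1-\beta)]-\E[\ln\widetilde Z_n]\le\ln\E[F(\beta_1,\ldots,\beta_n)]
\le n\ln(1-b)-\ln\overline Z_n .
\]
Divide by $n$ and let $n\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{first}}

\begin{proof}
By (\ref{mono}) and Lemma \ref{prod}, Lemma \ref{harris} applies to
$F=m_k((P_0^n)^*)$. Take $\xi=(s,\beta_2,\ldots,\beta_n)$ with $s$ fixed, and let
$n\to\infty$. This gives $\E[m_k((T_s\cI_1)^*)]\le m_k((T_s\cK)^*)$. Now
$\cI=T_{\beta_1}\cI_1$, where $\cI_1$ has the law of $\cI$ and is independent of
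$\beta_1$. Integrating over $s$, we obtain
\begin{equation}\label{star}
\E\Big[\int f\,d\cI^*\Big]\le\E\Big[\int f\,d(T_\beta\cK)^*\Big]
\end{equation}
for $f=x^k$. Dividing by $h^k$ and letting $k\to\infty$ gives (\ref{star}) for
$f=\mathbf 1_{\{h\}}$ too. Let $f$ be any of these functions.

Put $c=m_1(\cK^*)\ge m_2/m_1\ge m_1$. Then
\[
(T_s\cK)^*=w(s)\,\cK^{**}+(1-w(s))\,Q^*,\qquad w(s)=\frac{(1-s)c}{c-s(c-m_1)} .
\]
The function $w$ is concave on $[0,1]$. It is strictly concave when $Q$ is not a
point mass, for then $c>m_1$. We also have $\E[\cI]=(1-b)\E[\cI^*]+bQ$ and
$\cK=(1-b)(T_b\cK)^*+bQ$. So (\ref{star}) yields
\begin{equation}\label{gap}
\int f\,d\cK-\E\Big[\int f\,d\cI\Big]\ge
(1-b)\,\big(w(b)-\E[w(\beta)]\big)\Big(\int f\,d\cK^{**}-\int f\,dQ^*\Big).
\end{equation}
Both brackets on the right are non-negative: the first by Jensen's inequality, and
the second because $Q^*\preceq Q^{**}\preceq\cK^{**}$. This proves the non-strict
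inequalities.

In cases 1 and 2, $Q$ is not a point mass and $\beta$ is not constant, so the first
bracket is positive. In case 1, $Q^*$ is not a point mass, so $x$ and $x^k$ have
positive covariance under $Q^*$. This gives
$m_k(\cK^{**})\ge m_k(Q^{**})>m_k(Q^*)$. In case 2,
$\cK(h)\ge\E[\cI(h)]>0$, so $\cK^{**}(h)>0=Q^*(h)$. In both cases the right side of
(\ref{gap}) is positive.
\end{proof}

\subsection{Proof of Theorem \ref{second}}

\begin{proof}
The function $s\mapsto K_s$ is convex on $[0,1)$, even when $J=\infty$. Hence
$\kappa:=\E[K_\beta]-K_b\ge0$.

Let $D=[0,h]$ if $Q(h)>0$, and $D=[0,h)$ otherwise. Then $Q(D)=1$, and $1-t_sx>0$
for $x\in D$ and $s\in(0,1)$. By (\ref{kform}), $\E[\cA]-\cK=\psi Q+\kappa\delta_h$,
where for $x\in D$
\[
\psi(x)=\E\Big[\frac{\beta}{1-t_\beta x}-\frac{\beta}{1-t_bx}\Big]
=\frac{x}{(1-t_bx)^2}\,\E\Big[\beta\,(t_\beta-t_b)\frac{1-t_bx}{1-t_\beta x}\Big].
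\]
Here the integrands are read as $0$ when $\beta=0$. The last integrand is
non-decreasing in $x$, since its derivative is
$\beta(t_\beta-t_b)^2/(1-t_\beta x)^2$. So there is $x_0\in[0,h]$ such that
$\psi\le0$ to the left of $x_0$ and $\psi\ge0$ to its right. As $\E[\cA]-\cK$ has
total mass zero,
\[
\E\Big[\int f\,d\cA\Big]-\int f\,d\cK
=\int\big(f-f(x_0)\big)\psi\,dQ+\kappa\,\big(f(h)-f(x_0)\big)\ge0.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{A15} L. Altenberg. Fundamental properties of the evolution of mutational
robustness. arXiv:1508.07866, 2015.
\bibitem{B00} R. B\"urger. \emph{The Mathematical Theory of Selection,
Recombination, and Mutation}. Wiley, 2000.
\bibitem{CH24} C. Coron and O. H\'enard. A periodic Kingman model for the balance
between mutation and selection. Preprint, 2024.
\bibitem{DM13} S. Dereich and P. M\"orters. Emergence of condensation in Kingman's
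model of selection and mutation. \emph{Acta Appl. Math.} 127 (2013), 17--26.
\bibitem{EPW67} J. D. Esary, F. Proschan and D. W. Walkup. Association of random
variables, with applications. \emph{Ann. Math. Statist.} 38 (1967), 1466--1474.
\bibitem{H60} T. E. Harris. A lower bound for the critical probability in a certain
percolation process. \emph{Proc. Cambridge Philos. Soc.} 56 (1960), 13--20.
\bibitem{H24} O. H\'enard. Another path to Kingman model for the balance between
mutation and selection. Note, 2024.
\bibitem{K78} J. F. C. Kingman. A simple model for the balance between selection and
mutation. \emph{J. Appl. Probab.} 15 (1978), 1--12.
\bibitem{L14} H. Lacoin. The rounding of the phase transition for disordered pinning
with stretched exponential tails. arXiv:1405.6875, 2014.
\bibitem{SS07} M. Shaked and J. G. Shanthikumar. \emph{Stochastic Orders}. Springer,
2007.
\bibitem{YI} L. Yuan. Kingman's model with random mutation probabilities: convergence
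and condensation I. \emph{Adv. Appl. Probab.} 54 (2022), 311--335. arXiv:2001.07033.
\bibitem{YII} L. Yuan. Kingman's model with random mutation probabilities: convergence
and condensation II. \emph{J. Stat. Phys.} 181 (2020), 870--896. arXiv:2001.07878.
\end{thebibliography}

\end{document}
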